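\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\dl}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\bla}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[2]{\|#1\|_{#2}}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Nonlocal Sobolev spaces as potential spaces: a short proof]{A short proof that nonlocal Sobolev spaces are\\ generalized Bessel potential spaces}
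\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Happ, Kreisbeck and Mora-Corral recently proved that the nonlocal Sobolev space $H^{\rho,p}(\R^n)$, $p\in(1,\infty)$, equals $g_\rho*L^p(\R^n)$ for an integrable generalized Bessel kernel $g_\rho$. We give a short, self-contained proof of this theorem. It rests on a formula that writes the radial part of the symbol of the nonlocal gradient as an average, against a fixed positive measure, of the dilates of one explicit function. The hypotheses on $\rho$ pass through this average, so that no oscillatory integral has to be estimated. The equality of spaces then follows from an algebraic identity and the Mihlin multiplier theorem, and the integrability of $g_\rho$ from a geometric series. The descriptions of $H^{\rho,p}(\R^n)$ by a Fourier weight and by the square root of the $\rho$-Laplacian are recovered along the way. All three results are obtained under fewer assumptions on $\rho$ than before.
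\end{abstract}

\maketitle
{\parskip=0em \tableofcontents}

\section{Introduction}

A nonlocal gradient replaces the derivative of a function by a weighted mean of its difference quotients. The prototype is the Riesz fractional gradient, for which Shieh and Spector \cite{ShSp15} proved that the associated Sobolev spaces are the Bessel potential spaces of Aronszajn and Smith \cite{ArSm61} and Calder\'on \cite{Ca61}. Models with a finite range of interaction, such as peridynamics \cite{Si00}, call for compactly supported weights, and a theory for a broad class of these was developed by Bellido, Mora-Corral and Sch\"onberger \cite{BMS25}. Happ, Kreisbeck and Mora-Corral \cite{HKM26} then showed that the resulting spaces are still potential spaces, and described them also by a Fourier weight and by a nonlocal Laplacian. The Fourier description for $p=2$ appears in \cite{BGR26}, and the one for general $p$ is the starting point of the interpolation theory in \cite{Ga26}.

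The aim of this note is to give a short proof of these characterizations. No result of \cite{HKM26} or \cite{BMS25} is used. Apart from elementary Fourier analysis, the only tool is the Mihlin multiplier theorem.

\subsection{Overview of the results}
Let $p\in(1,\infty)$ and let $\rho$ be a compactly supported radial kernel. We consider
\[
H^{\rho,p}(\R^n)=\{u\in L^p(\R^n):\,D^\rho u\in L^p(\R^n;\R^n)\},
\]
where $D^\rho$ is the nonlocal gradient with kernel $\rho$, and we write $\lambda_\rho$ for its Fourier symbol. The definitions and the hypotheses (H0)--(H3) and (H3') are recalled in Section~\ref{sec:recap}.

The main result of \cite{HKM26}, Theorem~5.3 there, states that under (H0)--(H3) there is a function $g_\rho\in L^1(\R^n)$ with
\begin{equation}\label{eq:intro_pot}
\widehat{g_\rho}=(1+|\lambda_\rho|^2)^{-1/2}
\qquad\text{and}\qquad
H^{\rho,p}(\R^n)=\{g_\rho*f:\,f\in L^p(\R^n)\}.
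\end{equation}
We prove this, with the accompanying norm identity, in Theorem~\ref{thm:pot}. Hypothesis (H1) turns out not to be needed.

The two companion characterizations are
\begin{align}
H^{\rho,p}(\R^n)&=\{u\in\Scal'(\R^n):\,\Fcal^{-1}((1+|\lambda_\rho|^2)^{1/2}\hat u)\in L^p(\R^n)\},\label{eq:intro_fourier}\\
H^{\rho,p}(\R^n)&=D((-\Delta^\rho)^{1/2}).\label{eq:intro_lap}
\end{align}
In \cite{HKM26}, the first is shown under (H0)--(H2) and (H3'), and the second, for general $p$, under (H0)--(H3). Theorem~\ref{thm:fourier} gives \eqref{eq:intro_fourier} under (H0) and (H2) alone, and Theorem~\ref{thm:lap} gives \eqref{eq:intro_lap} under (H0)--(H2).

\subsection{Discussion of the method and of earlier work}
The proof of \eqref{eq:intro_pot} in \cite{HKM26}, which is to our knowledge the only one available, has three layers. It imports from \cite[Lemmas~4.3 and~4.10]{BMS25} a lower bound and derivative estimates for the oscillatory integral that defines the symbol. It then derives \eqref{eq:intro_fourier} by means of several auxiliary multipliers, the Riesz transforms, duality, and the density of test functions in $H^{\rho,p}(\R^n)$. Finally, it builds $g_\rho$ by subordination from the functions $e^{-\delta|\lambda_\rho|^2}$, whose inverse Fourier transforms are estimated in three regimes of the space variable and of $\delta$. We replace these layers as follows.

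\begin{enumerate}[label=(\roman*)]
\item \emph{The symbol is an average.} Write $\lambda_\rho(\xi)=i\,a_\rho(|\xi|)\,\xi/|\xi|$, and let $\bar\rho$ be the radial profile of $\rho$. One integration by parts gives
\begin{equation}\label{eq:intro_av}
a_\rho(t)=\int_0^\infty w_\rho(s/t)\dl\mu(s),
\qquad
w_\rho(r)=-r^2\frac{d}{dr}\big(r^{n-2}\bar\rho(r)\big),
\end{equation}
where $\mu$ is a finite \emph{positive} measure that depends only on $n$. Hypotheses (H2) and (H3) yield pointwise inequalities for $w_\rho$ and its derivatives. Integrating them against $\mu$ gives all the estimates on $\lambda_\rho$ that we need.

\item \emph{The inverse is explicit.} For $m_\rho=(1+|\lambda_\rho|^2)^{-1/2}$ one has $1/m_\rho=m_\rho-(m_\rho\lambda_\rho)\cdot\lambda_\rho$. The symbols in this identity are smooth, so it can be applied directly to tempered distributions. This proves \eqref{eq:intro_fourier} without any approximation or duality argument.

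\item \emph{The kernel is a geometric series.} The $j$-th dyadic piece of $m_\rho$ is the Fourier transform of a function with $L^1$-norm at most $C2^{-j\sigma}$, where $\sigma>0$ is the exponent in (H3).
\end{enumerate}

Each of these steps has antecedents. The integration by parts in (i) is a classical device for proving positivity of sine transforms, in the tradition of P\'olya \cite{Po18}. For monotone $r^{n-2}\bar\rho(r)$ it exhibits $|\xi|\,a_\rho(|\xi|)$ as a L\'evy--Khintchine exponent. The transfer of scaling properties between a L\'evy density and its exponent is a familiar theme (see, e.g., \cite{BGR14}), as are potential spaces built from such exponents \cite{FJS01}. The estimates that we draw from \eqref{eq:intro_av} are essentially those of \cite{BMS25}, and the resulting bounds for powers of $1+|\lambda_\rho|^2$ appear in \cite[Lemma~2.8]{HKM26} and \cite[Section~3]{Ga26}. Step (ii) is modeled on the textbook identification of $W^{1,p}(\R^n)$ with a Bessel potential space, and (iii) is the standard Bernstein-type test for integrability of a Fourier transform; see \cite[Chapter~6]{BeLo76} and \cite{LST12}. Our contribution is the use of \eqref{eq:intro_av} to obtain the symbol estimates, and the observation that (ii) and (iii) then suffice.

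We do not reprove the supplementary $L^1$-bounds for the kernels of $m_\rho^\ell$, uniform in $\ell\in\N$, from \cite[Proposition~5.1]{HKM26}. They play no role in \eqref{eq:intro_pot}--\eqref{eq:intro_lap}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes the setting and contains the averaging formula and the symbol estimates. The Fourier characterization follows in Section~\ref{sec:fourier}, the one by the $\rho$-Laplacian in Section~\ref{sec:lap}, and the main theorem in Section~\ref{sec:pot}. Readers interested only in the main theorem may skip Corollary~\ref{cor:dual} and Section~\ref{sec:lap}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $n\in\N$, $p\in(1,\infty)$ and $p'=p/(p-1)$. The open ball of radius $r$ about the origin is $B_r$, and $\dl S$ is the surface measure on $\sph^{n-1}$, understood as counting measure if $n=1$. For $v\in\mathbb C^n$ we set $\bla{v}=(1+|v|^2)^{1/2}$, and the product $v\cdot v'=\sum_jv_jv_j'$ is bilinear. On functions of one positive variable we use the operator
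\[
(\Theta v)(t)=t\,v'(t).
\]
The Fourier transform is $\Fcal u(\xi)=\hat u(\xi)=\int_{\R^n}u(x)e^{-2\pi ix\cdot\xi}\dl x$. Constants $c,C>0$ may change from line to line and may depend on $n$, $p$, $\rho$ and on the indices attached to them. All multiplier operators below preserve real-valued functions, so the results hold for real and for complex scalars.

\subsection{Nonlocal Sobolev spaces and hypotheses on the kernel}\label{sec:recap}
Let $\rho(x)=\bar\rho(|x|)\ge0$ have compact support, and put $f_\rho(r)=r^{n-2}\bar\rho(r)$. For such kernels, the hypotheses of \cite{BMS25,HKM26} read as follows.
\begin{enumerate}
\item[(H0)] $\rho$ is integrable, finite away from the origin, and $\inf_{B_{\delta_0}}\rho>0$ for some $\delta_0>0$.
\item[(H1)] $f_\rho$ is non-increasing on $(0,\infty)$, and $f_\rho(r)\le\kappa f_\rho(r/2)$ on $(0,\delta_0)$ for some $\kappa\in(0,1)$.
\item[(H2)] $f_\rho\in C^\infty(0,\infty)$, and for $r\in(0,\delta_0)$ and $k\in\N$,
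\[
f_\rho(r)\le-Crf_\rho'(r),\qquad r^k|f_\rho^{(k)}(r)|\le C_kf_\rho(r).
\]
\item[(H3)] For some $\sigma\in(0,1)$, one has $r_1^{n+\sigma-1}\bar\rho(r_1)\ge c\,r_2^{n+\sigma-1}\bar\rho(r_2)$ whenever $0<r_1\le r_2<\delta_0$.
\end{enumerate}
Condition (H3'), which we never use, is $\liminf_{r\downarrow0}r^{n-1}\bar\rho(r)>0$.

\smallskip
\emph{From now on, $\rho$ has compact support and satisfies \textup{(H0)} and \textup{(H2)}.} Further assumptions are stated where they are needed.
\smallskip

For $\varphi\in C_c^\infty(\R^n)$ and $\Phi\in C_c^\infty(\R^n;\R^n)$, the nonlocal gradient and divergence are
\[
D_0^\rho\varphi(x)=\int_{\R^n}\big(\varphi(x)-\varphi(x-y)\big)\frac{y}{|y|^2}\rho(y)\dl y,
\qquad
\diver_0^\rho\Phi=\sum_{j=1}^n(D_0^\rho\Phi_j)_j.
\]
They are again smooth and compactly supported. For $u\in L^p(\R^n)$, the distributions $D^\rho u$ and $\Delta^\rho u$ are defined by
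\begin{equation}\label{eq:weak}
\langle D^\rho u,\Phi\rangle=-\int_{\R^n}u\,\diver_0^\rho\Phi\dl x,
\qquad
\langle\Delta^\rho u,\varphi\rangle=\int_{\R^n}u\,\diver_0^\rho D_0^\rho\varphi\dl x.
\end{equation}
The space $H^{\rho,p}(\R^n)$ carries the norm $\norm{u}{H^{\rho,p}}=(\norm{u}{L^p}^p+\norm{D^\rho u}{L^p}^p)^{1/p}$.

\subsection{Fourier multipliers}
Let $\Ocal$ be the algebra of smooth functions on $\R^n$ whose derivatives of every order grow at most polynomially. For $h\in\Ocal$, the operator $F_hu=\Fcal^{-1}(h\hat u)$ is continuous on $\Scal(\R^n)$ and on $\Scal'(\R^n)$. Its transpose is $F_{h(-\,\cdot)}$, and $F_{h_1}F_{h_2}=F_{h_1h_2}$. Vector-valued symbols are treated componentwise. We use the following classical result; see \cite[Theorem~6.2.7]{Gr14}.

\begin{theorem}[Mihlin]\label{thm:mihlin}
Let $h\in C^\infty(\R^n\setminus\{0\})$ satisfy $|\p^\alpha h(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha\in\N_0^n$. Then $\varphi\mapsto\Fcal^{-1}(h\hat\varphi)$ extends from $\Scal(\R^n)$ to a bounded operator on $L^p(\R^n)$.
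\end{theorem}

The extension is given by the same formula on $L^p\cap L^2$, so composing two such operators multiplies their symbols. If also $h\in\Ocal$, then the extension agrees with $F_h$ on $L^p(\R^n)$, since both are continuous from $L^p(\R^n)$ to $\Scal'(\R^n)$ and they agree on $\Scal(\R^n)$.

The symbol of the nonlocal gradient is
\begin{equation}\label{eq:lambda}
\lambda_\rho(\xi)=i\int_{\R^n}\frac{\rho(x)\,x}{|x|^2}\sin(2\pi x\cdot\xi)\dl x,\qquad\xi\in\R^n.
\end{equation}
It is odd and purely imaginary, so that $\lambda_\rho\cdot\lambda_\rho=-|\lambda_\rho|^2$. Its derivatives of order $k\ge1$ are bounded by $(2\pi)^k\int\rho(x)|x|^{k-1}\dl x<\infty$. Hence the components of $\lambda_\rho$ belong to $\Ocal$, and by the chain rule so do $\bla{\lambda_\rho}=(1-\lambda_\rho\cdot\lambda_\rho)^{1/2}$ and
\[
m_\rho:=\bla{\lambda_\rho}^{-1}.
\]
In particular, $F_{m_\rho}$ and $F_{\bla{\lambda_\rho}}$ are mutually inverse on $\Scal(\R^n)$ and on $\Scal'(\R^n)$. In proofs we drop the subscript $\rho$ from symbols and write $\lambda_j$ for the components of $\lambda_\rho$.

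\begin{lemma}\label{lem:symbol}
For every $u\in L^p(\R^n)$ one has $D^\rho u=F_{\lambda_\rho}u$ and $\Delta^\rho u=-F_{|\lambda_\rho|^2}u$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^n)$. Since $\norm{\varphi-\varphi(\cdot-y)}{L^1}\le|y|\,\norm{\nabla\varphi}{L^1}$, Fubini's theorem gives
\[
\Fcal(D_0^\rho\varphi)(\xi)=\hat\varphi(\xi)\int_{\R^n}\big(1-e^{-2\pi iy\cdot\xi}\big)\frac{y}{|y|^2}\rho(y)\dl y=\lambda(\xi)\hat\varphi(\xi),
\]
because the real part of the integrand is odd in $y$. Thus $\diver_0^\rho\Phi=\sum_jF_{\lambda_j}\Phi_j$ and $\diver_0^\rho D_0^\rho\varphi=-F_{|\lambda|^2}\varphi$. As $\lambda$ is odd and $|\lambda|^2$ is even, both claims follow from \eqref{eq:weak} by transposition.
\end{proof}

\subsection{The averaging formula and estimates for the symbol}
Define, for $s,r>0$,
\[
J(s)=\frac1{2\pi}\int_{\sph^{n-1}}\big(1-\cos(2\pi sz_1)\big)\dl S(z),
\qquad
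\mathrm d\mu(s)=\frac{J(s)}{s^2}\dl s,
\qquad
w_\rho(r)=-r^2f_\rho'(r).
\]
Since $0\le J(s)\le C\min\{s^2,1\}$ and $J\not\equiv0$, the measure $\mu$ on $(0,\infty)$ is positive, finite and non-zero.

\begin{lemma}[Averaging formula]\label{lem:average}
For $\xi\ne0$ and $t>0$,
\begin{equation}\label{eq:average}
\lambda_\rho(\xi)=i\,\frac{\xi}{|\xi|}\,a_\rho(|\xi|),
\qquad
a_\rho(t)=\int_0^\infty w_\rho(s/t)\dl\mu(s),
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
By \eqref{eq:lambda}, $\lambda(O\xi)=O\lambda(\xi)$ for every orthogonal matrix $O$, and all components of $\lambda(te_1)$ but the first vanish by symmetry. So the first identity holds with $a(t)=-i\lambda_1(te_1)$. In polar coordinates,
\[
a(t)=\int_0^\infty f_\rho(r)\int_{\sph^{n-1}}z_1\sin(2\pi trz_1)\dl S(z)\dl r=\int_0^\infty f_\rho(r)J'(tr)\dl r.
\]
By (H2), $|w(r)|\le Crf_\rho(r)=Cr^{n-1}\bar\rho(r)$ near zero, so $w\in L^1(0,\infty)$. Together with $|J'(s)|\le Cs$, this allows us to insert $f_\rho(r)=-\int_r^\infty f_\rho'$ and apply Fubini's theorem. We obtain
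\[
a(t)=-\int_0^\infty f_\rho'(r)\frac{J(tr)}{t}\dl r=\int_0^\infty w(r)\frac{J(tr)}{(tr)^2}\,t\dl r,
\]
with absolute convergence. The substitution $s=tr$ gives \eqref{eq:average}.
\end{proof}

The next proposition contains all the information on $\rho$ that the main theorem requires.

\begin{proposition}[Symbol estimates]\label{prop:estimates}
For all $\xi\in\R^n$ and $\alpha\in\N_0^n$,
\begin{equation}\label{eq:upper}
|\p^\alpha\lambda_\rho(\xi)|\le C_\alpha\bla{\lambda_\rho(\xi)}\,\bla{\xi}^{-|\alpha|}.
\end{equation}
If $\rho$ also satisfies \textup{(H3)}, then
\begin{equation}\label{eq:lower}
\bla{\lambda_\rho(\xi)}\ge c\,\bla{\xi}^\sigma.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: pointwise bounds.} Set $W=M+w$, where $M=1+\sup_{r\ge\delta_0}|w(r)|$. We claim that
\begin{equation}\label{eq:W}
W\ge1\quad\text{and}\quad|\Theta^kW|\le C_kW\qquad\text{on }(0,\infty),\quad k\in\N.
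\end{equation}
On $(0,\delta_0)$, the first inequality of (H2) says that $0\le rf_\rho\le Cw$. Since $\Theta^kW$ is a linear combination of the functions $r^{j+1}f_\rho^{(j)}$ with $1\le j\le k+1$, the second one gives $|\Theta^kW|\le C_krf_\rho\le C_kw$ there. On $[\delta_0,\infty)$ we have $W\ge1$ by the choice of $M$, and $\Theta^kW$ is bounded because it is continuous and vanishes for large $r$. This proves \eqref{eq:W}.

Under (H3), the choice $r_2=\delta_0/2$ gives $rf_\rho(r)\ge cr^{-\sigma}$ for $r\le\delta_0/2$. Since $W\ge w\ge crf_\rho$ on this range and $W\ge1$ everywhere, it follows that
\begin{equation}\label{eq:Wlower}
W(r)\ge cr^{-\sigma},\qquad r>0.
\end{equation}

\textit{Step 2: averaging.} By Lemma~\ref{lem:average},
\begin{equation}\label{eq:b}
\int_0^\infty W(s/t)\dl\mu(s)=a(t)+M\mu((0,\infty))\le C\big(1+|a(t)|\big).
\end{equation}
Under (H3), inserting \eqref{eq:Wlower} gives $1+|a(t)|\ge c\,t^\sigma\int s^{-\sigma}\dl\mu(s)$. As $|a(|\xi|)|=|\lambda(\xi)|$ and $\bla{\lambda}\ge1$, this proves \eqref{eq:lower}.

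Next, \eqref{eq:W} gives $|\Theta\log W|\le C$, so $W(s/t)\le CW(s/t_0)$ whenever $t/t_0\in[\frac12,2]$. Hence the functions $s\mapsto(\Theta^kW)(s/t)$ have a $\mu$-integrable majorant, locally uniformly in $t$, and we may differentiate the identity in \eqref{eq:b} under the integral sign. For $k\ge1$, this yields
\begin{equation}\label{eq:radial}
|\Theta^ka(t)|=\Big|\int_0^\infty(\Theta^kW)(s/t)\dl\mu(s)\Big|\le C_k\int_0^\infty W(s/t)\dl\mu(s)\le C_k\big(1+|a(t)|\big).
\end{equation}
The resulting bound is trivial for $k=0$.

\textit{Step 3: partial derivatives.} If $h\in C^\infty(\R^n\setminus\{0\})$ is homogeneous of degree $d$ and $v\in C^\infty(0,\infty)$, then
\[
\p_j\big[h(\xi)\,v(|\xi|)\big]=\p_jh(\xi)\,v(|\xi|)+\frac{\xi_j\,h(\xi)}{|\xi|^2}\,(\Theta v)(|\xi|),
\]
and both coefficients on the right are homogeneous of degree $d-1$. Starting from \eqref{eq:average}, we find by induction that $\p^\alpha\lambda(\xi)=\sum_{k\le|\alpha|}h_{\alpha,k}(\xi)(\Theta^ka)(|\xi|)$, with $h_{\alpha,k}$ smooth away from the origin and homogeneous of degree $-|\alpha|$. Thus \eqref{eq:radial} gives \eqref{eq:upper} for $|\xi|\ge1$. For $|\xi|\le1$, it holds because $\lambda$ is smooth.
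\end{proof}

\begin{corollary}\label{cor:m}
For all $\xi\in\R^n$ and $\alpha\in\N_0^n$,
\begin{equation}\label{eq:m}
|\p^\alpha m_\rho(\xi)|\le C_\alpha m_\rho(\xi)\bla{\xi}^{-|\alpha|},
\qquad
|\p^\alpha(m_\rho\lambda_\rho)(\xi)|\le C_\alpha\bla{\xi}^{-|\alpha|}.
\end{equation}
In particular, $F_{m_\rho}$ and the components of $F_{m_\rho\lambda_\rho}$ are bounded on $L^p(\R^n)$.
\end{corollary}

\begin{proof}
From $m=(1-\lambda\cdot\lambda)^{-1/2}$ we get $\p_jm=m\,(m\lambda)\cdot(m\,\p_j\lambda)$. By induction, $\p^\alpha m$ is therefore a finite linear combination of products
\[
m\prod_{l=1}^N\big(m\,\p^{\beta_l}\lambda_{j_l}\big),\qquad\beta_1+\dots+\beta_N=\alpha,
\]
in which some $\beta_l$ may be zero. By \eqref{eq:upper}, the $l$-th factor is at most $C\bla{\xi}^{-|\beta_l|}$ in modulus. This gives the first estimate, and the second follows from it and \eqref{eq:upper} by the Leibniz rule. Since $m\le1$, Theorem~\ref{thm:mihlin} applies to $m$ and to each $m\lambda_j$.
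\end{proof}

\section{Characterization by a Fourier weight}\label{sec:fourier}

The following theorem contains \cite[Theorem~3.1]{HKM26}. With the notation $(1-\Delta^\rho)^{1/2}=F_{\bla{\lambda_\rho}}$ of that paper, it is also the description of $H^{\rho,p}(\R^n)$ by this operator.

\begin{theorem}[Fourier characterization]\label{thm:fourier}
Let $p\in(1,\infty)$, and let $\rho$ have compact support and satisfy \textup{(H0)} and \textup{(H2)}. Then
\[
H^{\rho,p}(\R^n)=\{u\in\Scal'(\R^n):\,F_{\bla{\lambda_\rho}}u\in L^p(\R^n)\},
\]
and $c\,\norm{F_{\bla{\lambda_\rho}}u}{L^p}\le\norm{u}{H^{\rho,p}}\le C\norm{F_{\bla{\lambda_\rho}}u}{L^p}$ on this space. Equivalently, $F_{m_\rho}$ is an isomorphism from $L^p(\R^n)$ onto $H^{\rho,p}(\R^n)$.
\end{theorem}

\begin{proof}
Let $u\in\Scal'(\R^n)$ be such that $f=F_{\bla{\lambda}}u\in L^p(\R^n)$. By Corollary~\ref{cor:m} and Lemma~\ref{lem:symbol}, both $u=F_mf$ and $D^\rho u=F_{m\lambda}f$ lie in $L^p$, with norms at most $C\norm{f}{L^p}$.

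Conversely, let $u\in H^{\rho,p}(\R^n)$. Since $\bla{\lambda}=m(1+|\lambda|^2)=m-(m\lambda)\cdot\lambda$, Lemma~\ref{lem:symbol} gives
\[
F_{\bla{\lambda}}u=F_mu-\sum_{j=1}^nF_{m\lambda_j}(D^\rho u)_j\qquad\text{in }\Scal'(\R^n).
\]
By Corollary~\ref{cor:m}, the right-hand side lies in $L^p(\R^n)$, with norm at most $C\norm{u}{H^{\rho,p}}$.
\end{proof}

The density of smooth functions, which was an ingredient of the earlier proof, is now a consequence. So is the description of the dual space from \cite[Section~3.3]{HKM26}.

\begin{corollary}[Density and duality]\label{cor:dual}
The space $\Scal(\R^n)$ is continuously and densely embedded in $H^{\rho,p}(\R^n)$, and
\[
(H^{\rho,p}(\R^n))'=\{v\in\Scal'(\R^n):\,F_{m_\rho}v\in L^{p'}(\R^n)\},
\]
with dual norm equivalent to $\norm{F_{m_\rho}v}{L^{p'}}$.
\end{corollary}

\begin{proof}
The isomorphism $F_m:L^p(\R^n)\to H^{\rho,p}(\R^n)$ restricts to an automorphism of $\Scal(\R^n)$. This gives the first claim and identifies the dual with a space of tempered distributions. The rest follows because $\langle v,F_m\varphi\rangle=\langle F_mv,\varphi\rangle$ for $\varphi\in\Scal(\R^n)$, and $\norm{F_m\varphi}{H^{\rho,p}}$ is comparable to $\norm{\varphi}{L^p}$.
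\end{proof}

\section{Characterization by the $\rho$-Laplacian}\label{sec:lap}

As in \cite[Section~4]{HKM26}, we regard $\Delta^\rho$ as an unbounded operator in $L^p(\R^n)$ with domain $D(\Delta^\rho)=\{u\in L^p(\R^n):\Delta^\rho u\in L^p(\R^n)\}$. The operator $(-\Delta^\rho)^{1/2}$ is defined there as the closure in $L^p(\R^n)$ of
\[
A_0\varphi=\Fcal^{-1}(|\lambda_\rho|\hat\varphi),\qquad\varphi\in\Scal(\R^n).
\]

\begin{theorem}[Square root of $-\Delta^\rho$]\label{thm:lap}
Let $p\in(1,\infty)$, and let $\rho$ have compact support and satisfy \textup{(H0)--(H2)}. Then $A_0$ maps $\Scal(\R^n)$ into $L^p(\R^n)$ and is closable. Its closure $A$ satisfies
\[
D(A)=H^{\rho,p}(\R^n)\qquad\text{and}\qquad A^2=-\Delta^\rho,
\]
where the second identity includes the equality of domains.
\end{theorem}

\begin{proof}
\textit{Step 1: the domain.} By (H1) we have $w\ge0$, so \eqref{eq:average} gives $|\lambda(\xi)|=a(|\xi|)$. Let $R_j$ be the Riesz transform with symbol $-i\xi_j/|\xi|$, which is bounded on $L^p(\R^n)$ by Theorem~\ref{thm:mihlin}. Following the use of these transforms in \cite{ShSp15,HKM26}, define
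\[
Au=\sum_{j=1}^nR_j(D^\rho u)_j,\qquad u\in H^{\rho,p}(\R^n).
\]
For $u\in\Scal(\R^n)$, a comparison of symbols shows that $Au=A_0u$ and $(D^\rho u)_j=-R_jAu$. The latter identity extends to $H^{\rho,p}(\R^n)$ by Corollary~\ref{cor:dual}. Hence the graph norm of $A$ is equivalent to the norm of $H^{\rho,p}(\R^n)$. This space is complete by Theorem~\ref{thm:fourier} and contains $\Scal(\R^n)$ densely, so $A$ is the closure of $A_0$.

\textit{Step 2: the square.} The operators $T=F_m$ and $B=AT=\sum_jR_jF_{m\lambda_j}$ are bounded on $L^p(\R^n)$, with symbols $m$ and $m|\lambda|$. Thus
\[
TB=BT,\qquad T^2+B^2=I,\qquad D(A)=T(L^p(\R^n)).
\]
By Lemma~\ref{lem:symbol}, $u-\Delta^\rho u=F_{\bla{\lambda}^2}u$ for $u\in L^p(\R^n)$. Therefore $u\in D(\Delta^\rho)$ if and only if $u=T^2h$ for some $h\in L^p(\R^n)$, and then $-\Delta^\rho u=h-T^2h=B^2h$. For such $u$ we have $Au=BTh=TBh\in D(A)$ and $A^2u=B^2h=-\Delta^\rho u$.

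Conversely, let $u\in D(A^2)$, so that $u=Tf$ and $Bf=Au=Tk$ for some $f,k\in L^p(\R^n)$. Then $f=T^2f+B^2f=T(Tf+Bk)$. Hence $u=T^2(Tf+Bk)\in D(\Delta^\rho)$.
\end{proof}

For $p=2$, Theorem~\ref{thm:fourier} and Plancherel's identity show that $A$ is unitarily equivalent to multiplication by $|\lambda_\rho|$ on its maximal domain. It is thus the non-negative self-adjoint square root of $-\Delta^\rho$.

\section{Characterization as a space of potentials}\label{sec:pot}

It remains to see that $F_{m_\rho}$ is the convolution with an integrable function. This is the only place where (H3) is needed.

\begin{proposition}\label{prop:kernel}
If $\rho$ also satisfies \textup{(H3)}, then there is $g_\rho\in L^1(\R^n)$ with $\widehat{g_\rho}=m_\rho$.
\end{proposition}

\begin{proof}
By \eqref{eq:lower} and \eqref{eq:m}, we have $|\p^\alpha m(\xi)|\le C_\alpha\bla{\xi}^{-\sigma-|\alpha|}$. Fix a real radial $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and set
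\[
h_0=\chi m,\qquad h_j(\xi)=\big(\chi(\xi)-\chi(2\xi)\big)\,m(2^j\xi),\quad j\ge1.
\]
All $h_j$ are supported in $B_2$, and for $j\ge1$ they vanish on $B_{1/2}$. Hence $|\p^\alpha h_j|\le C_\alpha2^{-j\sigma}$ for all $j\ge0$. With $\Delta$ the classical Laplacian, the functions $k_j=\Fcal^{-1}h_j$ then satisfy
\[
(1+4\pi^2|x|^2)^n\,|k_j(x)|\le\norm{(1-\Delta)^nh_j}{L^1}\le C2^{-j\sigma},\qquad x\in\R^n,
\]
so that $\norm{k_j}{L^1}\le C2^{-j\sigma}$. Consequently, the series $g_\rho=\sum_{j\ge0}2^{jn}k_j(2^j\,\cdot)$ converges in $L^1(\R^n)$, and
\[
\widehat{g_\rho}(\xi)=\sum_{j\ge0}h_j(2^{-j}\xi)=\lim_{N\to\infty}\chi(2^{-N}\xi)\,m(\xi)=m(\xi).\qedhere
\]
\end{proof}

We arrive at the main theorem \cite[Theorem~5.3]{HKM26}, now without hypothesis (H1). As the Fourier transform is injective, $g_\rho$ is the same kernel as in that paper.

\begin{theorem}[Potential space characterization]\label{thm:pot}
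Let $p\in(1,\infty)$, and let $\rho$ have compact support and satisfy \textup{(H0)}, \textup{(H2)} and \textup{(H3)}. Then there is $g_\rho\in L^1(\R^n)$ with $\widehat{g_\rho}=\bla{\lambda_\rho}^{-1}$, and
\[
H^{\rho,p}(\R^n)=\{g_\rho*f:\,f\in L^p(\R^n)\}.
\]
Moreover, $f\mapsto g_\rho*f$ is an isomorphism from $L^p(\R^n)$ onto $H^{\rho,p}(\R^n)$, and
\[
\big\|\Fcal^{-1}\big(\bla{\lambda_\rho}\,\widehat{g_\rho*f}\big)\big\|_{L^p}=\norm{f}{L^p},\qquad f\in L^p(\R^n).
\]
\end{theorem}

\begin{proof}
Take $g_\rho$ from Proposition~\ref{prop:kernel}. The maps $f\mapsto g_\rho*f$ and $F_m$ agree on $\Scal(\R^n)$. Both are bounded on $L^p(\R^n)$, by Young's inequality and Corollary~\ref{cor:m}, so they agree on $L^p(\R^n)$. By Theorem~\ref{thm:fourier}, this map is an isomorphism onto $H^{\rho,p}(\R^n)$. The norm identity follows from $F_{\bla{\lambda}}(g_\rho*f)=F_{\bla{\lambda}}F_mf=f$.
\end{proof}

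\end{document}
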